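\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Red}{\mathfrak{R}}
\newcommand{\Cd}{\mathfrak{C}_d}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pmin}{p_{\rm min}}
\newcommand{\pmax}{p_{\rm max}}
\newcommand{\bi}[1]{\left[{#1}\right)}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The Redundancy--Delay Exponent of a Memoryless Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossless coding of a memoryless source under a strict end-to-end delay constraint is considered. The redundancy is known to decay exponentially with the delay, with an exponent that is at least the R\'enyi entropy of order $2$ and, for almost all sources, at most $8\log(|\X|/\pmin)$. It is shown that the exponent is exactly $2\log(1/\pmin)$ whenever some symbol probability is transcendental, and hence for all but countably many sources. For every other non-dyadic source the exponent is strictly smaller than this, but at least $\frac43\log(1/\pmin)$, a value that is attained. In particular, only dyadic sources have an infinite exponent. A closed form is also obtained for all rational binary sources, and for most rational sources over any given alphabet.
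\end{abstract}

\section{Introduction}
A sequential encoder turns source symbols into bits, from which the decoder recovers the symbols with some lag. When the lag is unrestricted, a memoryless source $P$ over a finite alphabet $\X$ can be compressed to its entropy. This paper concerns the excess rate $\Red(P,d)$ that must be paid when the lag may never exceed $d$ source symbols.

For block and phrase based codes, the redundancy typically decays only polynomially with the block or phrase length \cite{Khodak,Szp,BDS}. Shayevitz, Meron, Feder and Zamir \cite{SMFZ} discovered that general sequential codes achieve an exponential decay. They bounded the lower and upper exponents of $\Red(P,d)$ by
\[
H_2(P)\le \underline E(P),\qquad \overline E(P)\le 8\log\frac{|\X|}{\pmin},
\]
where $H_2$ is the R\'enyi entropy of order $2$ and $\pmin$ is the least symbol probability. Their first bound holds for all sources, and their second for almost all sources. They left two problems open: to close the gap between the bounds, and to decide whether the exceptional set in the second can be reduced to the dyadic sources, which have no redundancy at all. We know of no later improvement of either bound.

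In this paper we show that
\begin{equation}\label{eq:main}
\underline E(P)=\overline E(P)=2\log\frac1{\pmin}
\end{equation}
for every source having a transcendental symbol probability. It is natural to expect (\ref{eq:main}) to hold for all non-dyadic sources, but this turns out to be false. If $P$ is non-dyadic and all its probabilities are algebraic, then
\[
\frac43\log\frac1{\pmin}\le \underline E(P)\le\overline E(P)<2\log\frac1{\pmin},
\]
and the constant $4/3$ is attained, for instance by uniform sources. Since $H_2(P)\le\log(1/\pmin)$, both bounds of \cite{SMFZ} are strictly improved for every non-dyadic source. For the binary source with probabilities $\frac{u}{u+v},\frac{v}{u+v}$, where $u<v$ are coprime, we find that the exponent equals
\begin{equation}\label{eq:binary}
\frac{4\log v}{3\log v-\log u}\,\log\frac{u+v}{u}.
\end{equation}
A similar formula covers most rational sources over larger alphabets. For the remaining algebraic sources we obtain bounds, but not the exact value.

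Two effects account for these results. An encoder that discards no code space pays only quadratically for rounding, and the delay constraint limits its precision to about $\pmin^d$. This gives (\ref{eq:main}). To reach that precision, however, the encoder must match the lengths of very short binary intervals by probabilities of sets of source strings. Whether it can do so depends on how close two such probabilities can be without being equal, which is an arithmetic property of $P$.

\textit{Related work.} The framework, the representation of an encoder by unions of intervals, and the instantaneous redundancy are taken from \cite{SMFZ}. So is the observation that high precision creates short binary intervals that are costly to use. The quadratic cost of rounding appears in Khodak's work \cite{Khodak}, and is familiar from asymmetric numeral systems \cite{Duda}. Diophantine approximation was applied to phrase based codes in \cite{Khodak,BDS}, and to finite precision coding without a delay constraint in \cite{Reznik}. Codes whose delay is measured in encoded bits are studied, e.g., in \cite{HI}. Our construction uses Tunstall parsing \cite{Tunstall}. Our separation bound for algebraic sources is the norm argument used by Garsia \cite{Garsia} for Bernoulli convolutions, and our treatment of nearly geometric sequences of integers is in the spirit of Pisot \cite{Pisot}.

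\textit{Organization.} Section \ref{sec:prelim} sets up the problem. Section \ref{sec:res} introduces the resolution of a source and evaluates it. Lower and upper bounds on the exponent in terms of the resolution are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and are combined into the main result in Section \ref{sec:exp}. Section \ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are to base $2$, and a \textit{power of two} is a number $2^j$ with $j\in\mathbb Z$. We write $s\preceq t$ if the string $s$ is a prefix of $t$. The length of a string and the Lebesgue measure of a set are both denoted by $|\cdot|$. Intervals are closed on the left and open on the right. For $b\in\{0,1\}^*$, the \textit{binary interval} $\bi{b}$ has left endpoint $0.b$ and length $2^{-|b|}$. Two binary intervals are either disjoint or nested.

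\subsection{Sources}
Throughout, $|\X|\ge2$ and $P(x)>0$ for all $x\in\X$. We extend $P$ to strings by multiplication, and to prefix-free sets of strings by addition. The extreme symbol probabilities are $\pmin$ and $\pmax$, the letter $a$ denotes a fixed symbol with $P(a)=\pmin$, and
\[
\ell=\log(1/\pmin)\ge1 .
\]
The source is \textit{dyadic}, \textit{rational} or \textit{algebraic} if all its symbol probabilities are, respectively, powers of two, rational numbers or algebraic numbers.

\subsection{Encoders}
Following \cite{SMFZ}, an \textit{encoder} is a map $\Enc:\X^*\to\{0,1\}^*$ for which $\Enc(s)$ is the longest common prefix of the strings $\Enc(sx)$, $x\in\X$. It has \textit{delay at most $d$} if $\Enc(su)\preceq\Enc(t)$ with $u\in\X^d$ implies $s\preceq t$. The family of these encoders is denoted by $\Cd$. An equivalent condition is
\begin{equation}\label{eq:delay}
\bi{\Enc(su)}\cap\bi{\Enc(s'u')}=\emptyset\qquad\text{whenever } |s|=|s'|,\ s\ne s',\ u,u'\in\X^d,
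\end{equation}
since any $t$ with $s\not\preceq t$ can be extended to a string that begins with some such $s'u'$. The next lemma is immediate from (\ref{eq:delay}).

\begin{lemma}\label{lem:sets}
Let $I(s)\subseteq[0,1)$, $s\in\X^*$, be sets of positive measure, with $I(s)$ the disjoint union of the sets $I(sx)$, $x\in\X$. Suppose that for all $s$ and all $u\in\X^d$, the set $I(su)$ lies in a binary interval contained in $I(s)$. Let $\Enc(s)$ be the longest $b$ with $I(s)\subseteq\bi{b}$. Then $\Enc\in\Cd$ and $|\Enc(s)|\le-\log|I(s)|$.
\end{lemma}

\subsection{Redundancy}
Let $\overline\Red^\Enc(P)$ and $\underline\Red^\Enc(P)$ be the upper and lower limits of $n^{-1}\Ex|\Enc(X^n)|-H(P)$, where $X^n\sim P^n$. Set $\Red(P,d)=\inf_{\Enc\in\Cd}\overline\Red^\Enc(P)$, and
\[
\underline E(P)=\liminf_{d\to\infty}-\frac1d\log\Red(P,d),\qquad
\overline E(P)=\limsup_{d\to\infty}-\frac1d\log\Red(P,d).
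\]
When the two agree we write $E(P)$. Our converse bounds are proved for $\underline\Red^\Enc(P)$, so either notion of redundancy may be used.

\section{The Resolution of a Source}\label{sec:res}
Fix $0<\sigma<\ell$. A \textit{switch} of length $n$ is a pair $(U,V)$ of disjoint subsets of $\X^n$ with $P(U)>P(V)$. Its \textit{size} is $P(U)-P(V)$ and its \textit{mass} is $P(U)+P(V)$. Let $\Delta_n(\sigma)$ be the least size of a switch of length $n$ and mass at most $2^{-\sigma n}$. The switch $(\{a^n\},\emptyset)$ shows that $\Delta_n(\sigma)\le\pmin^n$.

The \textit{product} of switches $(U,V)$ and $(U',V')$ is $(UU'\cup VV',\,UV'\cup VU')$. Both size and mass multiply under this operation, so $\Delta_{n+m}\le\Delta_n\Delta_m$. By Fekete's lemma we may therefore define the \textit{resolution}
\begin{equation}\label{eq:G}
G(\sigma)=\lim_{n\to\infty}-\frac1n\log\Delta_n(\sigma)=\sup_{n}\,-\frac1n\log\Delta_n(\sigma)\ \in[\ell,\infty].
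\end{equation}
It is a nonincreasing function of $\sigma$.

\subsection{Separation and Density}
The following two lemmas say that the probabilities of sets of mass about $2^{-\sigma n}$ are both separated and dense at the scale $2^{-nG(\sigma)}$.

\begin{lemma}\label{lem:sep}
Suppose $G(\sigma)<\infty$. There is a constant $c=c(P,\sigma)$ with the following property. If $U_j\subseteq\X^n$ satisfy $P(U_j)\le2^{-\sigma n}$, and $c_j$ are integers with $\sum|c_j|\le L$, where $L\ge2$, then $Y=\sum c_jP(U_j)$ is either zero or satisfies $|Y|\ge2^{-(n+c\log L)G(\sigma)}$.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $0<\Gamma<G(\sigma)$. For all large $n$ and every $y\in[2^{-\sigma n},2^{1-\sigma n}]$ there is $U\subseteq\X^n$ with $0\le y-P(U)\le2^{-\Gamma n}$.
\end{lemma}
\begin{proof}
See the Appendix for both lemmas.
\end{proof}

\subsection{Evaluation}
Put $\omega_x=P(x)/\pmin$. If $P$ is not uniform, let $\omega$ be the least of the $\omega_x$ that exceed $1$. For a rational source and a prime $p$, let $D_p(x)$ be the largest power of $p$ dividing the reduced denominator of $\omega_x$, and define
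\[
\kappa=\sum_{p\ \rm prime}\ \max_{x:\,\omega_x>1}\frac{\log D_p(x)}{\log\omega_x},
\]
with $\kappa=0$ for a uniform source. Thus $\kappa=0$ exactly when every probability is an integer multiple of $\pmin$.

\begin{theorem}\label{thm:G}
Let $0<\sigma<\ell$.
\begin{enumerate}[(i)]
\item If $P$ is not algebraic, then $G(\sigma)=\infty$.
\item If $P$ is algebraic, then $G(\sigma)\le\ell+c(\ell-\sigma)$ for a constant $c=c(P)\ge0$.
\item If $P$ is rational, then $G(\sigma)\le\ell+\kappa(\ell-\sigma)$, with equality if $\kappa=0$ or $\ell-\sigma\le\log\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a uniform source $\Delta_n=\pmin^n$, so we may assume that $P$ is not uniform.

(i) Since $1/\pmin=\sum_x\omega_x$, some $\omega_x$ is transcendental. Let $m=\lfloor\eta n\rfloor$, where $0<\eta<1$ and $\eta\log\omega_x<\ell-\sigma$. For each $j=1,\dots,m$, fix $n$ distinct strings made of $j$ letters $x$ and $n-j$ letters $a$. For large $n$, all these strings together have probability at most $n^2\pmin^n\omega_x^m\le2^{-\sigma n}$. Their subsets realize all the numbers $\pmin^n\sum_jc_j\omega_x^j$ with $0\le c_j\le n$. These $(n+1)^m$ numbers are distinct and lie in $[0,1]$, so two of them differ by at most $n^{-m}$. Removing the common part of the two subsets gives $\Delta_n\le n^{-m}$, whence $G(\sigma)=\infty$.

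(ii) A switch of mass at most $2^{-\sigma n}$ involves at most $2^{(\ell-\sigma)n}$ strings. Each such string $u$ satisfies
\begin{equation}\label{eq:adm}
\textstyle\sum_{i}\log\omega_{u_i}\le(\ell-\sigma)n,
\end{equation}
so it has at most $m=\lfloor(\ell-\sigma)n/\log\omega\rfloor$ letters with $\omega_{u_i}>1$. Let $f$ be the degree of the field generated by the $\omega_x$. Let $D$ be a positive integer making every $D\omega_x$ an algebraic integer, and let $B\ge1$ bound the moduli of all conjugates of the $\omega_x$. Then $D^m\Delta_n/\pmin^n$ is a nonzero algebraic integer whose conjugates have modulus at most $A=(DB)^m2^{(\ell-\sigma)n}$. Its norm has modulus at least $1$. Hence $\Delta_n\ge\pmin^nA^{-f}$, which proves (ii).

(iii) Call $u\in\X^n$, and its type, \textit{admissible} if (\ref{eq:adm}) holds. The probabilities of the admissible strings generate the group $g_n\mathbb Z$, where $g_n=\pmin^n/L_n$ and $L_n$ is the least common denominator of the products $\prod_i\omega_{u_i}$. Bounding each prime separately by (\ref{eq:adm}) gives $\log L_n\le\kappa(\ell-\sigma)n$. As $\Delta_n\ge g_n$, the inequality follows. If $\kappa=0$ it is an equality by (\ref{eq:G}).

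Now let $\ell-\sigma\le\log\omega$. For each $x$ with $\omega_x>1$ there is an admissible string having $\lfloor(\ell-\sigma)n/\log\omega_x\rfloor$ letters $x$, the rest being $a$. Therefore $\log L_n=\kappa(\ell-\sigma)n-O(1)$. Write $g_n=\sum_Qc_QP_Q$ with integers $c_Q$, where $Q$ runs over the admissible types and $P_Q$ is the probability of one string of type $Q$. We claim that the $c_Q$ can be taken polynomial in $n$.

Join two admissible types if they differ by changing one letter. This graph is connected, since changing a letter to $a$ preserves admissibility. Take a spanning tree rooted at a type with the largest $P_Q$, and let $B$ be a common denominator of the ratios $P(x)/P(y)$. Then $BP_Q$ is an integer multiple of $P_{Q'}$ when $Q'$ is the parent of $Q$. Carrying from the leaves toward the root, we obtain $0\le c_Q<B$ at every type except the root. The coefficient of the root then has modulus at most $1+B(n+1)^{|\X|}$, which proves the claim. Lemma \ref{lem:sep} now gives $g_n\ge2^{-(n+O(\log n))G(\sigma)}$, so $G(\sigma)\ge\ell+\kappa(\ell-\sigma)$.
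\end{proof}

\section{A Lower Bound for $\underline E(P)$}\label{sec:lower}
\begin{theorem}\label{thm:lower}
If $0<\sigma<\ell$ and $2G(\sigma)>3\sigma+\ell$, then $\Red(P,d)\le d^{O(1)}2^{-(\ell+\sigma)d}$ for large $d$. In particular, $\underline E(P)\ge\ell+\sigma$.
\end{theorem}

\subsection{Proof Outline}
Put $\alpha=(\ell+\sigma)/2$. The encoder works in rounds. It begins a round holding an interval whose endpoints have about $\alpha d$ significant bits, so that rounding costs about $2^{-2\alpha d}$. This interval is a union of $O(d)$ binary intervals. To meet the delay constraint, every continuation of the source is committed to one of them.

If a binary interval of relative length $m$ receives continuations of total probability $m+\delta$, the cost is about $\delta^2/m$. The shortest one, with $m$ about $2^{-\alpha d}$, must therefore be matched to within $2^{-3\alpha d/2}$. Most of each length is matched by short phrases branching off the least likely sequence $aaa\cdots$. The last correction is supplied by Lemma \ref{lem:dense}, in a subtree entered after about $d/2$ consecutive $a$'s. A round that ends deep in this subtree leaves less time for the next one, which must then work at lower precision. We will see that this happens rarely enough.

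\subsection{Proof of Theorem \ref{thm:lower}}
We have $\ell/2<\alpha<\ell$, and $\Gamma=3\alpha-\ell$ satisfies $\sigma<\Gamma<G(\sigma)$. Throughout this section $d$ is large, and
\[
k=\lceil2\log d\rceil,\qquad\theta=\pmin^k\le d^{-2},\qquad h=\left\lceil\frac{2k\ell}{\log(1/\pmax)}\right\rceil\ge2k,\qquad N=d-4h .
\]
We write $A\lesssim B$ if $A\le d^{C}B$ for a constant $C=C(P,\sigma)$, and $A\approx B$ if also $B\lesssim A$. Note that $\theta\approx1$ and $2^h\approx1$.

A \textit{state} is a pair $(I,n)$, where $n$ is an integer with $N/3\le n\le N$, and $I\subseteq[0,1)$ is an interval whose endpoints are multiples of a power of two that is at least $2^{-\alpha n}|I|$. We call $n$ the \textit{horizon}. One round is described by the following lemma.

\begin{lemma}\label{lem:round}
For every state $(I,n)$ there exist a finite complete prefix-free set $\W\subset\X^*$, states $(I_w,n_w)$ whose intervals partition $I$, and prefixes $\bar w\preceq w$, for $w\in\W$, such that:
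\begin{enumerate}[(i)]
\item $1\le|w|\le n+2h$ and $|w|-|\bar w|+n_w\le N+2h$.
\item $I_w$ lies in a binary interval contained in $\bigcup_{w'\succeq\bar w}I_{w'}$.
\item $\sum_wP(w)2^{-2\alpha n_w}\lesssim2^{-2\alpha N}$.
\item $\sum_wP(w)\log\big(P(w)|I|/|I_w|\big)\lesssim2^{-2\alpha n}$.
\end{enumerate}
\end{lemma}

We first derive the theorem. Start from the state $([0,1),N)$. In each round, read the source until a string $w\in\W$ is complete, and move to the state $(I_w,n_w)$. This defines an interval $I(s)$ for every $s$ at which a round ends. For any other $s$, let $I(s)$ be the union of the intervals of all possible completions of the current round.

To check the delay, fix a string $z$ and an infinite continuation of it. Let $s\preceq z$ be the longest prefix at which a round starts, and let $w,w'$ be the strings read in this round and in the next. If $z\preceq s\bar w$, then by (ii) $I(sw)$ lies in a binary interval contained in $I(s\bar w)\subseteq I(z)$, and $|sw|-|z|\le N+2h\le d$. Otherwise, (ii) applied to the next round shows that $I(sww')$ lies in a binary interval contained in $I(sw)\subseteq I(z)$. In this case (i) gives
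\[
|sww'|-|z|\le|w|-|\bar w|+n_w+2h\le N+4h=d .
\]
Lemma \ref{lem:sets} therefore yields an encoder $\Enc\in\Cd$.

Let $c_r\ge0$ be the left side of (iv) in round $r$. The first horizon is $N$, and (iii) applies to all later ones, so $\Ex c_r\lesssim2^{-2\alpha N}$ uniformly in $r$. Let $\tau$ be the first time not before $t$ at which a round ends. Then $\tau\le t+d$, and at most $t$ rounds are used. Hence
\[
\Ex|\Enc(X^t)|\le\Ex[-\log|I(X^\tau)|]\le\Ex[-\log P(X^\tau)]+\sum_{r\le t}\Ex c_r\le(t+d)H(P)+t\,d^{O(1)}2^{-2\alpha N}.
\]
Since $2^{-2\alpha N}\approx2^{-(\ell+\sigma)d}$, the theorem follows.\qed

\subsection{Proof of Lemma \ref{lem:round}}
Let $C_0,\dots,C_K$ be the maximal binary intervals contained in $I$, with $C_0$ a longest one. Put $m_i=|C_i|/|I|$ and $\epsilon=2^{-\alpha n}$. The $C_i$ partition $I$, and at most two of them have any given length. Thus
\[
m_i\ge\epsilon,\qquad m_0>1/4,\qquad K=O(d).
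\]
Each string of $\W$ will be given a \textit{color} $i\in\{0,\dots,K\}$, and its interval will be placed inside $C_i$.

\textit{Step 1: Phrases.} Let $\mathcal F$ be the set of strings $f$ that do not begin with $a^k$, have $P(f)\le\theta^2$, and have no proper prefix of probability at most $\theta^2$. Then $\mathcal F\cup\{a^k\}$ is complete and prefix-free, and
\[
\pmin\theta^2<P(f)\le\theta^2,\qquad|f|\le h,\qquad|\mathcal F|\lesssim1 .
\]
Put $J=\lceil n/2k\rceil$, $n'=Jk$ and $v_j=a^{jk}$. Then $n/2\le n'<n/2+k$ and $\theta^J=2^{-\ell n'}$. A \textit{phrase of level $j$} is a string $v_jf$ with $f\in\mathcal F$, where $0\le j\le2J$. The phrases and $v_{2J+1}$ form a complete prefix-free set.

Since $|\mathcal F|\ge(1-\theta)\theta^{-2}>K$, we may \textit{reserve} $K$ phrases $b_1,\dots,b_K$ of level $J$. Put $y_i=2^{-\sigma n'}P(b_i)$. As $\pmin\theta^22^{-2\alpha n'}<y_i\le\theta^22^{-2\alpha n'}$ and $\alpha<\ell$, we have
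\begin{equation}\label{eq:y}
2\theta^{2J+2}<y_i\le\theta^22^{-2\alpha n'}\le\epsilon/2 .
\end{equation}

\textit{Step 2: Coloring the phrases.} Each color $i\ge1$ starts with a demand $R_i=m_i-y_i\ge m_i/2$. Process the levels $j=0,\dots,2J$ in order. At level $j$, for each $i\ge1$ and for as long as $R_i>2\theta^{j+2}$, give color $i$ to an uncolored, unreserved phrase of that level, and subtract its probability from $R_i$. Then give color $0$ to the remaining unreserved phrases of the level.

After a subtraction at level $j$ we still have $R_i>\theta^{j+2}$, so the demands stay positive. Their sum at the start of level $j$ is at most $\frac34\theta^j$. For $j=0$ this is because $m_0>1/4$, and for $j\ge1$ it is because the sum is at most $2K\theta^{j+1}$. The unreserved phrases of level $j$ have total probability at least $\theta^j(1-\theta-K\theta^2)\ge\frac78\theta^j$. Hence the supply never runs out, and color $0$ occurs at every level.

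Let $j_i$ be the first level at which color $i$ occurs, so $j_0=0$. For $i\ge1$ it exists by (\ref{eq:y}). Since $\theta^{j+2}>2\theta^{j+3}$, a color that occurs at one level also occurs at the next. Moreover, if $j_i\ge1$ then the initial demand of color $i$ was at most $2\theta^{j_i+1}$. Consequently
\begin{equation}\label{eq:ladder}
\text{color $i$ occurs at all levels } j_i,\dots,2J,\qquad\text{and}\qquad m_i\le4\theta^{j_i}.
\end{equation}

\textit{Step 3: The correction.} The final demands satisfy $0<R_i\le y_i$, by (\ref{eq:y}). Apply Lemma \ref{lem:dense} at length $n'$ with $y=(y_i+R_i)/P(b_i)$. We obtain nonempty sets $U_i\subseteq\X^{n'}$ with
\[
0\le y_i+R_i-P(b_iU_i)\le2^{-(\ell+\Gamma)n'}=2^{-3\alpha n'}\le\epsilon^{3/2}.
\]
Let $\W$ consist of the following strings:
\begin{itemize}
\item the unreserved phrases, colored as above, and $v_{2J+1}$, with color $0$;
\item the strings $b_iu$ with $u\in U_i$, with color $i$;
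\item the strings $b_iz$ with $|z|\le n'$, where $z$ is not a prefix of a member of $U_i$ but every proper prefix of $z$ is, with color $0$.
\end{itemize}
This set is complete and prefix-free. Let $P_i$ be the total probability of color $i$, and write $m_i=P_i(1+\xi_i)$. Then $|m_i-P_i|\le\epsilon^{3/2}$ for $i\ge1$, and $|m_0-P_0|\le K\epsilon^{3/2}$. Therefore
\begin{equation}\label{eq:color}
|\xi_i|\lesssim\epsilon^{1/2},\qquad\sum_iP_i\xi_i^2\lesssim\epsilon^2 .
\end{equation}

\textit{Step 4: Horizons.} For $w\in\W$, let $\nu(w)$ be the largest $j\le J$ with $v_j\preceq w$, and set
\[
n_w=N-|w|+k\nu(w),\qquad\bar w=v_{\max(\nu(w)-3,\,0)}.
\]
We have $|w|\le2n'+h$ and $0\le|w|-k\nu(w)\le n'+h$. This gives $N/3\le n_w\le N$, and also (i). For (iii) we must show that
\begin{equation}\label{eq:sum}
\sum_wP(w)\,2^{2\alpha(|w|-k\nu(w))}\lesssim1 .
\end{equation}
The phrases of level at most $J$ contribute at most $2^{2\alpha h}$. Those of a level $j\in(J,2J]$, counting $v_{2J+1}$ with level $2J$, contribute at most $\theta^j2^{2\alpha((j-J)k+h)}$. This is at most $2^{2\alpha h}$, because $2\alpha(j-J)\le\alpha j\le\ell j$.

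Finally, consider the strings $b_iz\in\W$ with $|z|=t$. Deleting the last letter of $z$ leaves a prefix of a member of $U_i$, and the probability of that member is at least $\pmin^{n'-t+1}$ times that of the prefix. These strings therefore have total probability at most $2^{\ell(n'-t+1)}P(b_iU_i)\le2^{\ell(n'-t+1)}\,2y_i$. By (\ref{eq:y}), their contribution to (\ref{eq:sum}) is
\[
\lesssim2^{\ell(n'-t)}\,2^{-2\alpha n'}\,2^{2\alpha t}=2^{-(2\alpha-\ell)(n'-t)}\le1 .
\]
Summing over $j$, $i$ and $t$ proves (iii). Denote the left side of (iii) by $\beta$.

\textit{Step 5: Intervals.} We divide $\W$ into \textit{groups}. Each unreserved phrase, and $v_{2J+1}$, is a group by itself. The strings $b_iz$ are grouped according to $i$, their color, and the type of $z$. The number of groups is $\lesssim1$, and the color, $P(w)$, $\nu(w)$ and $n_w$ are constant on each group. Order the groups of each color by increasing $\nu$, and for equal $\nu$ by decreasing probability.

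Consecutive groups $g,g'$ of a color $i$ satisfy $P(g)\approx P(g')$. To see this, note that a group with $\nu<J$ is a phrase of probability $\approx\theta^\nu$, and that all levels from $j_i$ on occur. By (\ref{eq:ladder}) and $|w|\le2n'+h$, a group with $\nu=J$ satisfies $\theta^{2J}\lesssim P(g)\lesssim\theta^{\max(j_i,J)}$. Among these groups there are phrases of every level from $\max(j_i,J)$ to $2J$, so their probabilities leave no gap in this range.

Let $\gamma_g$ and $\gamma_w$ be the least powers of two such that
\[
\gamma_g\ge2|I|\sqrt{\beta P(g)},\qquad\gamma_w\ge2|I|P(w)2^{-\alpha n_w}.
\]
For $w\in g$ we have $\beta\ge P(w)2^{-2\alpha n_w}$ and $P(g)\ge P(w)$, so $\gamma_g$ is a multiple of $\gamma_w$. Also, $P(g)\gtrsim2^{-\ell N}$ and (iii) give
\begin{equation}\label{eq:small}
\sqrt{\beta/P(g)}\lesssim2^{-(\alpha-\ell/2)N},
\end{equation}
which is exponentially small. In particular $\gamma_g\le|C_i|$ for groups of color $i$, so the endpoints of $C_i$ are multiples of $\gamma_g$.

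Cut $C_i$ from left to right into pieces proportional to the probabilities of its groups, in the above order. Move each interior cut, between $g$ and $g'$ say, to the nearest multiple of $\max(\gamma_g,\gamma_{g'})$. Since $P(g)\approx P(g')$, the length of the piece of $g$ changes by a factor $1+\xi'_g$ with $|\xi'_g|\lesssim\sqrt{\beta/P(g)}$. Next cut this piece into equal parts, one for each $w\in g$, and move the new cuts to the nearest multiples of $\gamma_w$. The resulting intervals $I_w$ partition $I$, and
\[
|I_w|=|I|P(w)(1+\xi_i)(1+\xi'_g)(1+\xi''_w),\qquad|\xi''_w|=O(2^{-\alpha n_w}).
\]
All three relative errors are exponentially small, by (\ref{eq:color}) and (\ref{eq:small}). Hence no interval collapses, and
\begin{equation}\label{eq:two}
\tfrac12|I|P(w)\le|I_w|\le2|I|P(w).
\end{equation}
The endpoints of $I_w$ are multiples of $\gamma_w\ge2^{-\alpha n_w}|I_w|$, so $(I_w,n_w)$ is a state.

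Write $|I_w|=|I|P(w)(1+\zeta_w)$. Then $\sum_wP(w)\zeta_w=0$, and $-\ln(1+\zeta)\le-\zeta+\zeta^2$ for $|\zeta|\le1/2$. The left side of (iv) is thus at most a constant times
\[
\sum_iP_i\xi_i^2+\sum_gP(g)(\xi'_g)^2+\sum_wP(w)(\xi''_w)^2\lesssim\epsilon^2+\beta\lesssim2^{-2\alpha n}.
\]

\textit{Step 6: Nesting.} It remains to prove (ii). Let $w$ have color $i$, and let $\bar w=v_j$. For $l\le J$, let $T_l$ be the union of the $I_{w'}$ of color $i$ with $v_l\preceq w'$. By the order of the groups, $T_l$ is an interval sharing its right endpoint with $C_i$. If $j\le j_i$ then $T_j=C_i$, and $C_i$ is the required binary interval.

Otherwise $\nu(w)=j+3$, and color $i$ has a phrase of level $j$. By (\ref{eq:two}),
\[
|T_{j+3}|\le2\theta^{j+3}|I|\le\tfrac14\pmin\theta^{j+2}|I|\le\tfrac12|T_j| .
\]
The longest binary interval in $T_j$ that shares its right endpoint is longer than $|T_j|/2$. It therefore contains $T_{j+3}\supseteq I_w$.\qed

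\section{An Upper Bound for $\overline E(P)$}\label{sec:upper}
\begin{theorem}\label{thm:upper}
Let $P$ be non-dyadic.
\begin{enumerate}[(i)]
\item $\overline E(P)\le2\ell$.
\item If $P$ is algebraic, then $\overline E(P)\le\max\{2\sigma,\,2G(\sigma)-\sigma\}$ for every $\sigma\in(0,\ell)$.
\end{enumerate}
\end{theorem}

\subsection{Proof Outline}
Each source string $s$ owns a portion of the code space, of measure $\mu(s)$. This measure is an integer $M(s)$ times the length of the shortest binary interval in that portion. If the redundancy is small, then $1/M(s)$ is close to the probability of a nonempty subset of $\X^d$, and so $M(s)$ is at most about $\pmin^{-d}$. At the same time, $\mu$ follows a geometric progression closely along suitable strings.

After rescaling by powers of two, the ratio of this progression can be made close to, but different from, $1$. Some finite difference of the progression is then too large to be approximated by zero, and too small to be approximated by a nonzero point of the grid. This gives (i). For (ii), the same reasoning is applied to $\mu(s)$ when $M(s)$ is small, and to $1/M(s)$ when it is large.

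\subsection{Three Lemmas}
Fix $\Enc\in\Cd$. As in \cite{SMFZ}, define
\[
I(s)=\bigcup_{u\in\X^d}\bi{\Enc(su)},\qquad\mu(s)=|I(s)|,\qquad r_n(s)=\sum_{w\in\X^n}P(w)\log\frac{P(w)\mu(s)}{\mu(sw)}.
\]
By (\ref{eq:delay}), the sets $I(sx)$, $x\in\X$, are disjoint subsets of $I(s)$.

\begin{lemma}\label{lem:short}
For each $s$ there are a positive integer $M(s)$ and a nonempty set $U(s)\subseteq\X^d$ such that $\mu(s)/M(s)$ is a power of two and
$\big(\sqrt{P(U(s))}-M(s)^{-1/2}\big)^2\le r_d(s)$.
\end{lemma}

\begin{lemma}\label{lem:geom}
Let $\rho>\underline\Red^\Enc(P)$, $x\in\X$, and let $T\ge d\ge2$ be an integer. Put $\eps^2=T^C\rho$, where $C=C(P)$ is a suitable constant. There exist $\lambda>0$ and strings $s_0,\dots,s_T$ such that for all $i$,
\[
\Big|\sqrt{\mu(s_i)/(\lambda P(x)^i)}-1\Big|\le\eps,\qquad r_d(s_i)\le\eps^2 .
\]
\end{lemma}
\begin{proof}
See the Appendix for both lemmas.
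\end{proof}

\begin{lemma}\label{lem:diff}
Let $\lambda,\gamma,\Delta>0$ with $\beta=|\gamma-1|\in(0,1)$ and $\lambda\beta^k\le\Delta/2$. Let $y_0\ne0$ and $|y_i-\lambda\gamma^i|\le\delta$ for $0\le i\le k$. Suppose that every nonzero sum $\sum c_iy_i$, with integers $c_i$ satisfying $\sum|c_i|\le2^k$, has modulus at least $\Delta$. Then $\delta\ge2^{-k-1}\beta\Delta$.
\end{lemma}
\begin{proof}
Let $j\ge0$ be least with $\lambda\beta^j\le\Delta/2$, and put $Y=\sum_i(-1)^{j-i}\binom jiy_i$. Then $|Y-\lambda(\gamma-1)^j|\le2^k\delta$. If $Y\ne0$, this gives $2^k\delta\ge\Delta/2$. If $Y=0$, then $j\ge1$ and $2^k\delta\ge\lambda\beta^j>\beta\Delta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
There is a symbol $x$ with $\log P(x)$ irrational. Otherwise all the probabilities would be integer powers of $2^{1/q}$ for some $q$. The numbers $2^{j/q}$, $0\le j<q$, are linearly independent over $\mathbb Q$, so $\sum_xP(x)=1$ would force $P$ to be dyadic.

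Fix such an $x$, an encoder $\Enc\in\Cd$ with $d$ large, and any $\rho>\underline\Red^\Enc(P)$. We apply Lemma \ref{lem:geom}, with $T$ specified below, and bound $\eps$ from below. We may assume that $\eps\le\frac12\pmin^{d/2}$, since otherwise the bounds we are about to prove hold trivially (recall that $G(\sigma)\ge\ell>\sigma$). As $P(U(s))\ge\pmin^d$, Lemma \ref{lem:short} shows that for each $s=s_i$, with $M=M(s)$ and $U=U(s)$,
\begin{equation}\label{eq:MU}
M\le4\pmin^{-d},\qquad P(U)\le\frac4M,\qquad\Big|P(U)-\frac1M\Big|\le\frac{3\eps}{\sqrt M},\qquad\Big|\frac{\mu(s_i)}{\lambda P(x)^i}-1\Big|\le3\eps .
\end{equation}

\textit{Part (i).} Fix integers $q\ge1$ and $z$ with $\gamma=2^zP(x)^q\in(1,2)$. By irrationality, $\beta=\gamma-1$ can be made as small as we please. Put
\[
k=\lceil(\ell d+6)/\log(1/\beta)\rceil,\qquad T=\max(d,qk).
\]
Choose an integer $z_0$ with $\lambda'=2^{z_0}\lambda\in[1,2)$, and let $y_i=2^{z_0+zi}\mu(s_{qi})$ for $0\le i\le k$. By (\ref{eq:MU}), $|y_i-\lambda'\gamma^i|\le6\cdot2^k\eps$ and $y_i\ge1/4$.

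Each $y_i/M(s_{qi})$ is a power of two, and is at least $\Delta=\pmin^d/16$. So all the $y_i$ are multiples of a single number that is at least $\Delta$. Since $\lambda'\beta^k\le\Delta/2$, Lemma \ref{lem:diff} gives $\eps\ge\beta4^{-k}\pmin^d/192$. As $\rho=T^{-C}\eps^2$ and $T=O(d)$, we conclude that
\[
\overline E(P)\le2\ell+\frac{4\ell}{\log(1/\beta)} .
\]
Letting $\beta\to0$ proves (i).

\textit{Part (ii).} We use two classical results.
\begin{itemize}
\item Baker's theorem \cite[Theorem 3.1]{Baker}: for positive algebraic numbers $\alpha_1,\alpha_2$ there is a constant $c$ such that $|b_1\ln\alpha_1+b_2\ln\alpha_2|\ge B^{-c}$ whenever the left side is nonzero, $B\ge2$, and $b_1,b_2$ are integers of modulus at most $B$.
\item Van der Waerden's theorem \cite{vdW}: for all $k$ and $r$ there is $W$ such that every $r$-coloring of $\{0,\dots,W\}$ contains a monochromatic arithmetic progression of $k+1$ terms.
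\end{itemize}
Write $G=G(\sigma)$, which is finite by Theorem \ref{thm:G}, and fix a small $\eta>0$. Constants implied by $O(\eta)$ depend only on $P$ and $\sigma$. Other implied constants may also depend on $\eta$. Let $k=\lceil(G+1)/\eta\rceil$, and let $W$ be given by van der Waerden's theorem for $k$ and $r=\lceil\ell/\eta\rceil+2$. Neither $k$ nor $W$ depends on $d$.

Put $Q=\lceil2^{\eta d}\rceil$ and $T=WQ$. By Dirichlet's approximation theorem and Baker's theorem, there are integers $1\le q\le Q$ and $z$ with
\[
2^{-O(\eta)d}\le|q\log P(x)+z|\le2^{-\eta d}.
\]
Color $j\in\{0,\dots,W\}$ by $\lfloor\log M(s_{qj})/(\eta d)\rfloor$. By (\ref{eq:MU}), at most $r$ colors are used. Take a monochromatic progression $j_0+bi$, $0\le i\le k$, with $b\ge1$, and put $t_i=s_{q(j_0+bi)}$. Then all the numbers $M_i=M(t_i)$ lie in one range $[M_*,2^{\eta d}M_*)$.

Let $\gamma=(2^zP(x)^q)^b$. Both $|\gamma-1|$ and $|\gamma^{-1}-1|$ are at least $2^{-O(\eta)d}$ and at most $O(2^{-\eta d})$. Their $k$th powers are thus $O(2^{-(G+1)d})$. For small $\eta$, this verifies the hypothesis $\lambda\beta^k\le\Delta/2$ in both applications of Lemma \ref{lem:diff} below. As in part (i), multiplying the $\mu(t_i)$ by suitable powers of two gives numbers
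\[
y_i=\lambda'\gamma^i(1+O(\eps)),\qquad\lambda'\in[1,2),
\]
such that $y_i/M_i$ is a power of two. For large $d$, they all lie in $[1/4,3]$.

Suppose first that $M_*\le4\cdot2^{\sigma d}$. Then the $y_i$ are multiples of a single number that is at least $\Delta=2^{-(\sigma+\eta)d}/16$. Lemma \ref{lem:diff} gives $\eps\ge2^{-(\sigma+O(\eta))d}$.

Suppose next that $M_*>4\cdot2^{\sigma d}$. Let $m$ be the power of two in $[4/M_*,8/M_*)$, and put $e_i=mM_i/y_i$. This is a power of two exceeding $1$, hence an integer, and $e_i=O(2^{\eta d})$. By (\ref{eq:MU}), the numbers $y_i'=e_iP(U(t_i))$ satisfy
\[
\big|y_i'-(m/\lambda')\gamma^{-i}\big|=O\big(2^{\eta d}\eps/\sqrt{M_*}\big)=O\big(2^{(\eta-\sigma/2)d}\eps\big).
\]
Also $P(U(t_i))\le2^{-\sigma d}$. By Lemma \ref{lem:sep} with $L=O(2^{\eta d})$, the $y'_i$ meet the separation hypothesis of Lemma \ref{lem:diff} with $\Delta=2^{-(G+O(\eta))d}$. Applying that lemma with the ratio $\gamma^{-1}$, we get $\eps\ge2^{-(G-\sigma/2+O(\eta))d}$.

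In both cases $\rho=T^{-C}\eps^2\ge2^{-(\max\{2\sigma,\,2G-\sigma\}+O(\eta))d}$. Letting $\eta\to0$ proves (ii).\qed

\section{The Redundancy--Delay Exponent}\label{sec:exp}
\begin{theorem}\label{thm:main}
Let $P$ be non-dyadic, and let $\ell=\log(1/\pmin)$.
\begin{enumerate}[(i)]
\item If $P$ is not algebraic, then $E(P)=2\ell$.
\item If $P$ is algebraic, then $\frac43\ell\le\underline E(P)\le\overline E(P)<2\ell$.
\item If $P$ is rational, then
\[
\overline E(P)\le\frac{4\kappa+4}{2\kappa+3}\,\ell .
\]
If moreover $\kappa=0$ or $\omega^{2\kappa+3}\ge\pmin^{-2}$, then $E(P)$ exists and equals this bound.
\end{enumerate}
\end{theorem}

\begin{proof}
If $P$ is not algebraic then $G\equiv\infty$, so Theorem \ref{thm:lower} applies to every $\sigma<\ell$. Together with Theorem \ref{thm:upper}(i), this proves (i). For any source $G\ge\ell$, so Theorem \ref{thm:lower} applies to every $\sigma<\ell/3$, and $\underline E(P)\ge\frac43\ell$.

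If $G(\sigma)\le\ell+c(\ell-\sigma)$ for all $\sigma$, then Theorem \ref{thm:upper}(ii) with $\sigma=\frac{2c+2}{2c+3}\ell$ gives $\overline E(P)\le\frac{4c+4}{2c+3}\ell<2\ell$. By Theorem \ref{thm:G}, this proves (ii) and the inequality in (iii).

Finally, let $\sigma_0=\frac{2\kappa+1}{2\kappa+3}\ell$. The extra hypothesis in (iii) says that $\kappa=0$ or $\ell-\sigma_0\le\log\omega$. Theorem \ref{thm:G}(iii) then gives $2G(\sigma_0)=3\sigma_0+\ell$. Since $G$ is nonincreasing, Theorem \ref{thm:lower} applies to every $\sigma<\sigma_0$. Hence $\underline E(P)\ge\ell+\sigma_0=\frac{4\kappa+4}{2\kappa+3}\ell$.
\end{proof}

\begin{corollary}\label{cor:rational}
\leavevmode
\begin{enumerate}[(i)]
\item If $P$ is non-dyadic and all its probabilities are integer multiples of $\pmin$, then $E(P)=\frac43\ell$.
\item For every non-uniform rational binary source, $E(P)$ is given by (\ref{eq:binary}).
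\item Fix $\X$. Among the sources whose probabilities are multiples of $1/n$, the fraction whose exponent is determined by Theorem \ref{thm:main}(iii) tends to $1$ as $n\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
See the Appendix.
\end{proof}

For example, the binary sources with $\pmin=1/\pi$, $1/3$ and $2/5$ have exponents of about $3.30$, $2.11$ and $2.23$, respectively. The lower bounds of \cite{SMFZ} for them are about $0.82$, $0.85$ and $0.94$.

\section{Conclusions}\label{sec:conc}
The redundancy--delay exponent was shown to equal $2\log(1/\pmin)$ precisely for the sources that are not algebraic, and to be finite precisely for the sources that are not dyadic. For the former sources it depends only on the least likely symbol. It drops at every non-dyadic algebraic source, though never by more than a third.

We have not determined the exponent, or shown that its two versions agree, for the algebraic sources outside the equality case of Theorem \ref{thm:main}(iii). The gap can be small. For $P=(2/9,3/9,4/9)$, Theorems \ref{thm:G}--\ref{thm:upper} place both exponents between $3.55$ and $3.67$. Our construction makes its final correction using only half of the available delay, whereas the converse allows for all of it. It would be interesting to know whether the bound of Theorem \ref{thm:upper}(ii), optimized over $\sigma$, is always attained.

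\appendix
The first two proofs use the following fact. There is $c_0=c_0(P,\sigma)$ such that, for $L\ge2$ and every integer $t\ge c_0\log L$, one can find $L$ distinct \textit{tags} in $\X^t$ having a common probability $\tau$ with $L\tau\le2^{-\sigma t}$. Indeed, let $x\ne a$ and $j=\lceil\log L\rceil$, and choose the tags from $\{ax,xa\}^ja^{t-2j}$. Then $L\tau\le2^{j(1+\ell)-\ell t}$, which is at most $2^{-\sigma t}$ once $t\ge j(1+\ell)/(\ell-\sigma)$.

\begin{proof}[Proof of Lemma \ref{lem:sep}]
We may assume $Y>0$. Take $L$ tags of length $t=\lceil c_0\log L\rceil$, and form $|c_j|$ copies of each $U_j$, every copy prefixed by a tag of its own. Let $U$ be the union of the copies with $c_j>0$, and $V$ the union of the others. Then $(U,V)$ is a switch of size $\tau Y$ and mass at most $2^{-\sigma(n+t)}$. By (\ref{eq:G}), $Y\ge\tau Y\ge2^{-(n+t)G(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
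Choose $\Gamma'\in(\Gamma,G(\sigma))$. Fix $b$ and a switch $S$ of length $b$, with mass at most $2^{-\sigma b}$ and size $\delta=\Delta_b(\sigma)\le2^{-\Gamma'b}$. For $mb\le n$, list the following switches of length $mb$:
\begin{itemize}
\item $(a^j\X^{mb-j},\emptyset)$, for $j=0,\dots,mb$;
\item the product of $j$ copies of $S$ and $m-j$ copies of $(\{a^b\},\emptyset)$, for $j=1,\dots,m$.
\end{itemize}
The list has at most $2n+1$ members $(U,V)$, and each has $P(V)\le2^{-\sigma mb}$. Their sizes are nonincreasing from $1$ to $\delta^m$, and the ratio of consecutive sizes is at most an integer $R$ that does not depend on $n$.

Take $L=R(2n+1)$ tags of a length $t=O(\log n)$ such that $n-t$ is a multiple of $b$, and let $m=(n-t)/b$. Form $R$ copies of each switch, every copy prefixed by a tag of its own. Start with the union of all the tagged sets $V$. Its probability is at most $L\tau2^{-\sigma mb}\le2^{-\sigma n}\le y$. Replacing $V$ by $U$ in one copy raises the probability by $\tau$ times the size of the switch.

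Go through the list in order, making such replacements as long as the probability does not exceed $y$. The initial deficit is at most $y$, and $y<\pmin^t\le\tau$ for large $n$. By induction, after each switch is processed the deficit is less than $\tau$ times its size. The final deficit is thus less than $\delta^m\le2^{-\Gamma'(n-t)}\le2^{-\Gamma n}$ for large $n$.
\end{proof}

The next two proofs use the inequality
\begin{equation}\label{eq:hell}
\sum_jp_j\log\frac{p_j}{q_j}\ge\sum_j(\sqrt{p_j}-\sqrt{q_j})^2,\qquad\text{where }\sum_jq_j\le\sum_jp_j=1,
\end{equation}
which follows from $\ln(p/q)\ge2(1-\sqrt{q/p})$.

\begin{proof}[Proof of Lemma \ref{lem:short}]
The maximal members of the family $\{\bi{\Enc(su)}:u\in\X^d\}$ partition $I(s)$. Let $C$ be a shortest one. Then $M=\mu(s)/|C|$ is an integer. Let $U$ be the set of $u$ with $\bi{\Enc(su)}\subseteq C$. The disjoint sets $I(su)\subseteq\bi{\Enc(su)}$ lie in $C$ for $u\in U$, and in $I(s)\setminus C$ otherwise. By the log-sum inequality, $r_d(s)$ is at least the divergence between $(P(U),1-P(U))$ and $(1/M,1-1/M)$. Now apply (\ref{eq:hell}).
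\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
We have $r_n\ge0$ and the chain rule $r_{m+n}(s)=r_m(s)+\Ex r_n(sX^m)$. Since $\bi{\Enc(su)}\subseteq I(s)$ for $u\in\X^d$, and $\mu(\emptyset)\le1$,
\[
r_m(\emptyset)\le\Ex|\Enc(X^{m+d})|-mH(P).
\]
Hence $\liminf_m r_m(\emptyset)/m<\rho$. Put $B=T^2+2T$. Some string $s$ has $r_B(s)\le B\rho$, since otherwise the chain rule would give $r_m(\emptyset)\ge\lfloor m/B\rfloor B\rho$ for all $m$. By the chain rule and (\ref{eq:hell}), for every $m\le T^2+T$,
\begin{equation}\label{eq:avg}
\sum_{w\in\X^m}P(w)\left[\left(\sqrt{\frac{\mu(sw)}{\mu(s)P(w)}}-1\right)^2+r_d(sw)\right]\le B\rho .
\end{equation}
Choose integers $n_y\ge0$, $y\in\X$, with sum $T^2$ and $|n_y-T^2P(y)|<1$. For $0\le i\le T$, consider the strings of length $m=T^2+i$ that contain $x$ exactly $n_x+i$ times, and each $y\ne x$ exactly $n_y$ times. Their type $Q$ satisfies $|Q(y)-P(y)|\le(T+1)/m$ for all $y$, so $mD(Q\|P)=O(1)$. By the standard estimate for a type class \cite{CK}, their total probability is at least $(m+1)^{-|\X|}2^{-mD(Q\|P)}\ge T^{-O(1)}$.

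For one of these strings, say $w_i$, the bracket in (\ref{eq:avg}) is therefore at most $T^C\rho$. Since $P(w_i)=P(w_0)P(x)^i$, we may take $s_i=sw_i$ and $\lambda=\mu(s)P(w_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rational}]
Part (i) is the case $\kappa=0$. In part (ii), $\omega=v/u$ and $\kappa=\log u/\log\omega$. If $u=1$ then $\kappa=0$. If $u\ge2$, the condition $\omega^{2\kappa+3}\ge\pmin^{-2}$ reads $uv^3\ge(u+v)^2$, which holds because $uv\ge4$. Substituting $\kappa$ gives (\ref{eq:binary}).

For (iii) we may assume $|\X|\ge3$, and we may ignore the finitely many dyadic sources. Suppose that all the numerators $nP(x)$ exceed $n^{3/4}$, and that no two have a common divisor exceeding $n^{1/2}$. Let $u<v$ be the two smallest. Then $\omega^\kappa\ge u/\gcd(u,v)\ge n^{1/4}\ge1/\pmin$, so the condition holds.

Out of $\Theta(n^{|\X|-1})$ sources, $O(n^{|\X|-5/4})$ violate the first supposition. The number that violate the second is $O\big(\sum_{g>\sqrt n}(n/g)^2n^{|\X|-3}\big)=O(n^{|\X|-3/2})$.
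\end{proof}

\end{document}
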